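\documentclass[runningheads,envcountsame,a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Deciding whether a morphism is $k$-power-free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A word is \emph{$k$-power-free} if it has no non-empty factor of the form $u^k$, and a morphism is \emph{$k$-power-free} if it preserves this property.
We prove that for every $k\ge3$ it is decidable whether a given morphism is $k$-power-free; in particular, cube-freeness of morphisms is decidable.
We also show that a $k$-power-free morphism creates no new $k$-powers, up to conjugacy, in any word that avoids the short ones.
Decidability was known for squares by Crochemore (1982), and for $k\ge3$ in special cases, such as that of uniform morphisms by Richomme and Wlazinski (2007).
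\end{abstract}

\section{Introduction}

For an integer $k\ge2$, a \emph{$k$-power} is a word $u^k$ with $u$ non-empty; we call $|u|$ its \emph{period}. Let $N_k(w)$ be the number of different $k$-power factors of a word $w$. Extending the theorem of Brlek and Li on squares~\cite{BL}, Li, Pachocki and Radoszewski~\cite{LPR} determined asymptotically how large $N_k(w)$ can be. We study the opposite extreme, the \emph{$k$-power-free} words, for which $N_k(w)=0$. Since Thue, such words have been constructed by means of morphisms; see~\cite{Lothaire}. A morphism $f\colon A^*\to B^*$, where $A$ and $B$ are finite alphabets, is \emph{$k$-power-free} if
$$N_k(w)=0\quad\Longrightarrow\quad N_k(f(w))=0\qquad\text{for all }w\in A^*.$$
A classical problem asks for an algorithm that recognizes these morphisms.

Sufficient conditions were given in~\cite{BEM}. For $k=2$, the problem was solved by Berstel~\cite{Berstel} for three letters and by Crochemore~\cite{Crochemore} for all alphabets. Leconte~\cite{Leconte} characterized the morphisms that are $k$-power-free for all $k\ge2$ at once. For a given $k\ge3$, after the work of Karhum\"aki~\cite{Karhumaki} and Ker\"anen~\cite{Keranen}, it was solved for $|A|=2$ in~\cite{W01} and for uniform morphisms in~\cite{RW07}. Both solutions provide a finite test-set of words. For arbitrary morphisms with $|A|\ge3$ no finite test-set exists~\cite{RW02}, and to our knowledge the general problem has remained open for every $k\ge3$. We solve it.

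\begin{thm}\label{th:main}
There is an algorithm which, given an integer $k\ge3$ and a morphism $f\colon A^*\to B^*$, decides whether $f$ is $k$-power-free.
\end{thm}

The proof also describes the $k$-powers of $f(w)$ when $w$ has $k$-powers, but only long ones.

\begin{thm}\label{th:main2}
Let $k\ge3$ and let $f$ be a non-erasing $k$-power-free morphism. One can compute an integer $M$ with the following property. If $w$ has no $k$-power factor of period at most $M$, then for every $k$-power factor $u^k$ of $f(w)$ there is a factor $v^k$ of $w$ such that $u$ is a conjugate of $f(v)$.
\end{thm}

Several ingredients come from earlier work. Lemmas~\ref{code} and~\ref{sync} are standard in this subject; see~\cite{Keranen,Leconte,RW07}. The idea of shortening a counterexample by deleting synchronized factors is used in~\cite{RW07} and, for inner powers, in~\cite{W16}. The flower graph and the minimal rank argument of Lemma~\ref{anchor} belong to the theory of codes~\cite{BPR}. Passing to uniformly recurrent tails in order to join two power-free words is the strategy of Petrova and Shur~\cite{PS}. Lemma~\ref{breaks} is a simple relative of the bounds on maximal subrepetitions in~\cite{KPPK}.

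\section{Preliminaries}

An integer $k\ge3$ is fixed throughout. Words may be finite, one-sided infinite or bi-infinite. \emph{Positions} lie between letters: $x[i,j)$ is the factor of $x$ between positions $i$ and $j$, and $x_i=x[i,i+1)$. Finite and right-infinite words start at position $0$, and left-infinite words end at position $0$. A path in a graph is treated as a word whose letters are edges.

We write \emph{free} for $k$-power-free. A word is \emph{$N$-free} if it has no $k$-power factor of period at most $N$. A word $x$ \emph{has period} $p$ if $x_i=x_{i+p}$ whenever both letters exist. We use the periodicity lemma in the following form.

\begin{lem}[Fine and Wilf~\cite{FW}]\label{fw}
If $x$ has period $p$ and some factor of $x$ of length at least $p+q$ has period $q$, then $x$ has period $\gcd(p,q)$.
\end{lem}

A \emph{subshift} is a non-empty, closed, shift-invariant set of bi-infinite words over a finite alphabet. It is \emph{minimal} if it contains no other subshift. A finite or one-sided infinite word is said to be \emph{in $X$} if it is a factor of an element of $X$. We need the following standard facts; see~\cite{LM}.
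\begin{itemize}
\item For every one-sided infinite word $x$ there is a minimal subshift $X$ such that each finite word in $X$ occurs infinitely often in $x$.
\item If $X$ is minimal, each finite word in $X$ occurs in all sufficiently long words in $X$. A letter-to-letter image of $X$ is again minimal.
\item The words that are in two different minimal subshifts have bounded length.
\end{itemize}

A position $e$ is a \emph{$p$-break} of a bi-infinite word $x$ if $x_i=x_{i-p}$ for $e-p/3\le i<e$, but $x_e\ne x_{e-p}$. In a free word, few positions are breaks of long periods.

\begin{lem}\label{breaks}
Let $x$ be a free bi-infinite word and let $Q,T$ be positive integers. At most $144kT/Q+6k\log_2(10T)$ positions in $[T,3T)$ are $p$-breaks of $x$ for some $p\in[Q,5T]$.
\end{lem}

\begin{proof}
For each $h\in\{Q,2Q,4Q,\dots\}$ with $h\le5T$, cover $[T,3T)\times[h,2h)$ by $6k\lceil12T/h\rceil$ half-open rectangles with sides $h/6$ and $h/(6k)$. It suffices to show that each rectangle contains at most one pair $(e,p)$ such that $e$ is a $p$-break.

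Suppose that it contains two, $(e,p)$ and $(e',p')$, with $e\le e'$. If $p=p'$, then $e'-p/3\le e<e'$, so $x_e=x_{e-p}$, a contradiction. If $p\ne p'$, then $x_{i-p}=x_i=x_{i-p'}$ for $e'-h/3\le i<e$. This gives a factor of length at least $h/6$ with period $|p-p'|<h/(6k)$, so $x$ is not free.
\qed\end{proof}

\section{The graphs of a morphism}

In this section we describe a finite certificate for $k$-power-freeness. Let $f\colon A^*\to B^*$ be non-erasing and let $\mu=\max_{a\in A}|f(a)|$. We call $f$ \emph{admissible} if it maps all free words of length at most $k+1$ to free words.

\begin{lem}\label{code}
Let $f$ be admissible and let $a,b,c$ be letters.
\begin{enumerate}[(i)]
\item If $a\ne b$, then $f(a)$ is neither a prefix nor a suffix of $f(b)$.
\item If $f(a)=xy$, where $x$ is a prefix of $f(b)$ and $y$ is a suffix of $f(c)$, then $b=a$ or $c=a$.
\end{enumerate}
\end{lem}

\begin{proof}
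If (i) fails, then $f(a)^k$ occurs in $f(a^{k-1}b)$ or in $f(ba^{k-1})$. If (ii) fails, then $ca^{k-1}b$ is free and its image contains $(yx)^k$.
\qed\end{proof}

The \emph{flower graph} $F$ has a vertex $o$ and, for each $a\in A$, a circuit from $o$ to $o$ whose edges are labelled by the successive letters of $f(a)$. These circuits share only the vertex $o$. The \emph{cuts} of a path in $F$ are the positions at which it visits $o$. Among any $\mu$ consecutive positions there is a cut. A path is \emph{$p$-synchronized} if it has two cuts at distance $p$.

A non-empty finite path with label $x$ has a unique shortest extension to a path from $o$ to $o$. The circuits traversed by this extension spell a word $w\in A^*$, the \emph{cover} of the path. Thus $f(w)=\lambda x\rho$ with $|\lambda|,|\rho|<\mu$, and $|w|\le|x|$. An occurrence of $x$ in a word $f(w')$ defines a path with label $x$ whose cover is a factor of $w'$.

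\begin{lem}\label{paths}
Let $f$ be admissible.
\begin{enumerate}[(i)]
\item Two paths with the same label and a common cut have the same cuts, and they coincide between any two of these cuts.
\item Two finite paths with the same label and the same first (last) vertex can differ only in their last (first, respectively) $\mu$ edges.
\item Let $\tau$ be a $p$-synchronized path of length $m$ whose label has period $p$. For $0\le i\le m-p$, position $i$ is a cut if and only if $i+p$ is a cut. Moreover, $\tau_i=\tau_{i+p}$ for $\mu\le i<m-p-\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from a common cut and move right until one of the paths has its next cut. That path has read a word $f(a)$ which is a prefix of the word $f(b)$ being read by the other one. Hence $a=b$ by Lemma~\ref{code}, and the new cut is common. The same argument works to the left, which proves (i). Statement (ii) follows, because a path has no choice of edge before it reaches $o$. For (iii), apply (i) to $\tau[0,m-p)$ and $\tau[p,m)$.
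\qed\end{proof}

\begin{lem}\label{sync}
Let $f$ be admissible. If a path with label $u^k$ is $|u|$-synchronized, then its cover has a factor $v^k$ such that $f(v)$ is a conjugate of $u$.
\end{lem}

\begin{proof}
By Lemma~\ref{paths}, the cuts repeat with period $|u|$. If $0$ is a cut, the cover is $v^k$ with $f(v)=u$. Otherwise, let $a$ be the letter whose circuit is being traversed at position $|u|$, and let this position split $f(a)$ as $xy$. The cover has the form $c(sa)^{k-1}sb$, where $s\in A^*$, $y$ is a suffix of $f(c)$ and $x$ is a prefix of $f(b)$. By Lemma~\ref{code}, it contains $(as)^k$ or $(sa)^k$.
\qed\end{proof}

The remaining paths with label $u^k$ are described by a second graph $G$. Its vertices are the $k$-tuples of vertices of $F$ in which no two consecutive entries both equal $o$. Its edges are the $k$-tuples of equally labelled edges of $F$ that join such vertices. A path in $G$ consists of $k$ paths in $F$, called its \emph{tracks}, and its \emph{label} is their common label.

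A \emph{closed configuration} is a non-empty finite path $\pi$ in $G$ from a vertex $(q_0,\dots,q_{k-1})$ to a vertex $(q_1,\dots,q_k)$. If $u$ is its label, then the concatenation of its tracks is a path with label $u^k$ that is not $|u|$-synchronized. Every such path arises in this way. We put $L=\cdots uuu$ and $R=uuu\cdots$.

An \emph{open configuration} is a pair $(\alpha,\beta)$ of paths in $G$, where $\beta$ is right-infinite and starts at $(q_0,\dots,q_{k-1})$, and $\alpha$ is left-infinite and ends at $(q_1,\dots,q_k)$. It represents the two ends of a very long closed configuration. Here $L$ and $R$ denote the labels of $\alpha$ and $\beta$.

In both cases, let $\lambda$ and $\rho$ be the labels of the shortest paths in $F$ from $o$ to $q_0$ and from $q_k$ to $o$. The \emph{three words} of the configuration are
$$\lambda R,\qquad LR,\qquad L\rho.$$
The configuration is \emph{free} (\emph{$N$-free}) if its three words are.

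\begin{example}
Let $k=3$, $f(a)=\mathtt{01}$ and $f(b)=\mathtt{0010}$. We have
$$f(bab)=\mathtt{0010}\cdot\mathtt{01}\cdot\mathtt{0010}=(\mathtt{001})^3\,\mathtt{0}.$$
The path of this cube has cuts $0,4,6$, so it is not $3$-synchronized. It yields a closed configuration with $u=\mathtt{001}$, empty $\lambda$ and $\rho=\mathtt{0}$.
\end{example}

For a positive integer $N$, consider the following conditions.
\begin{description}
\item[$(A_N)$] The image of every free word of length at most $k^2N$ is free.
\item[$(B_N)$] There is no $N$-free closed configuration.
\end{description}

\begin{lem}\label{certificate}
Conditions $(A_N)$ and $(B_N)$ are decidable. If both hold, then $f$ has the property stated in Theorem~\ref{th:main2} with $M=kN$. In particular, $f$ is then $k$-power-free.
\end{lem}

\begin{proof}
Condition $(A_N)$ is a finite check. A path in $G$ of length greater than $kN$ is an $N$-free closed configuration if and only if its label avoids a finite list of words and its prefix and suffix of length $kN$ form a pair from another finite list. Both lists are computable. So $(B_N)$ states that a given regular language is empty.

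Assume both conditions; then $f$ is admissible. Let $w$ be $kN$-free. Its factors of length at most $k^2N$ are free, so $f(w)$ is $kN$-free by $(A_N)$. Consider an occurrence of a $k$-power $u^k$ in $f(w)$; we have $|u|>kN$. If its path is not $|u|$-synchronized, it gives a closed configuration. Every factor of length at most $kN$ of its three words occurs in $\lambda u^k\rho$, and hence in $f(w)$. The configuration is therefore $N$-free, contrary to $(B_N)$. Thus the path is $|u|$-synchronized and Lemma~\ref{sync} applies.
\qed\end{proof}

\section{Removing a power from a configuration}

From now on, until the proofs of the main theorems, $f$ is non-erasing and $k$-power-free. We put $P=(k+5)\mu$. Our aim in this section is to delete one period of a shortest $k$-power from all tracks of a configuration. All notions are symmetric under reversal of words, provided that the order of the tracks is reversed too.

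\begin{lem}\label{shortest}
Let $\tau$ be a path in $F$ with label $t^k$ and cover $w$, and let $p=|t|\ge P$. If $f(w)$ is $(p-1)$-free, then $\tau$ is $p$-synchronized.
\end{lem}

\begin{proof}
Since $f$ is $k$-power-free, $w$ contains a $k$-power $v^k$. The number $q=|f(v)|$ satisfies $q\ge p$ and $kq<kp+2\mu$, so $q<2p$. The occurrences of $f(v)^k$ and $t^k$ overlap in at least $kq-2\mu\ge p+q$ letters. By Lemma~\ref{fw}, $t^k$ has period $\gcd(p,q)$. As $t^k$ is $(p-1)$-free, $p$ divides $q$, so $q=p$. The second copy of $f(v)$ lies inside $t^k$, and its ends are the required cuts.
\qed\end{proof}

To \emph{shorten} an occurrence of a factor $Z$ with period $p$ means to delete $p$ consecutive letters from it. The result does not depend on which letters are chosen.

\begin{lem}\label{shorten}
Let $p\ge P$ and let $x$ be a $(p-1)$-free word. Let $Z$ be an occurrence in $x$ of a finite factor with period $p$ and $|Z|\ge kp-\mu$. The word $x'$ obtained by shortening $Z$ is $(p-1)$-free.

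Suppose moreover that $Z$ cannot be extended with period $p$, and that $x$ has finitely many occurrences of $k$-powers of period $p$. Then $x'$ has at most as many, and it has fewer if $|Z|\ge kp$.
\end{lem}

\begin{proof}
Write $x=yZy'$ and $x'=yZ'y'$. The word $Z'$ is both a prefix and a suffix of $Z$, so $yZ'$ and $Z'y'$ are factors of $x$. Hence a $k$-power of period $q<p$ in $x'$ contains $Z'$, and $|Z'|\ge2p-\mu$. If $q\le p-\mu$, then by Lemma~\ref{fw} the word $Z$ has period $\gcd(p,q)\le p/2$. If $q>p-\mu$, then the prefix of $Z'$ of length $|Z'|-q>k\mu$ has period $p-q<\mu$. In both cases $x$ is not $(p-1)$-free, a contradiction.

For the second statement, a $k$-power of period $p$ in $x$ either lies in $Z$ or overlaps $Z$ in fewer than $p$ letters. The same holds for $x'$ and $Z'$. Occurrences of the second kind correspond bijectively, so it remains to compare $Z$ with the shorter word $Z'$.
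\qed\end{proof}

The \emph{level} of a configuration that is not free is the least period of a $k$-power in its three words. A closed configuration with label $u$ has level at most $|u|$.

\begin{lem}\label{level}
Let a closed configuration with label $u$ have level $p\ge P$. Every factor of $LR$ with period $p$ is shorter than $|u|+p$. Consequently, $|u|>2p-\mu$.
\end{lem}

\begin{proof}
Otherwise $LR$ has period $\gcd(p,|u|)$ by Lemma~\ref{fw}, and this period equals $p$ because $LR$ is $(p-1)$-free. Thus $u=t^m$ with $|t|=p$. The word $\lambda u^k\rho$ is $(p-1)$-free, since a $k$-power of period less than $|u|$ cannot meet both $\lambda$ and $\rho$. Apply Lemma~\ref{shortest} to the first $kp$ edges of the concatenation of the tracks. It shows that this concatenation is $p$-synchronized. By Lemma~\ref{paths} it is $|u|$-synchronized, a contradiction.

Finally, a $k$-power of period $p$, without its letters in $\lambda$ or $\rho$, is a factor of $LR$ of length at least $3p-\mu$. Hence $3p-\mu<|u|+p$.
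\qed\end{proof}

If a shortest $k$-power lies inside $u$, then Lemma~\ref{shortest} applies to every track. If it crosses the border between two copies of $u$, then the first and the last track read only a part of it. The following notion deals with this difficulty.

A word is \emph{readable} if it is the label of a path in $F$ starting at $o$. For a finite or right-infinite word $x$ with at least $\mu$ letters, let $J(x)$ be the set of all $i\in\{0,\dots,\mu-1\}$ such that the suffix of $x$ starting at position $i$ is readable. This set can only decrease when $x$ is extended to the right. A configuration of level $p$ is \emph{stable} if, for some integer $\ell$ with $\mu\le\ell\le p/2$,
\begin{equation}\label{eq:stable}
J(R[0,\ell))=J(R[0,p+\ell)),
\end{equation}
and the mirror condition holds for $L$.

\begin{lem}\label{prefix}
Let a configuration of level $p\ge P$ satisfy \eqref{eq:stable}, where $\mu\le\ell\le p/2$. Suppose that a factor of $LR$ with period $p$ and length at least $kp-\mu$ contains $R[0,p+\ell)$. Then $R[i,i+p)\in f(A^*)$ for every $i\in J(R[0,\ell))$.
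\end{lem}

\begin{proof}
Let $t=R[0,p)$ and $z=R[0,\ell)$, so that $R[0,p+\ell)=tz$. We first check that $t^\omega=ttt\cdots$ is $(p-1)$-free. A $k$-power of period $q<p$ and length at least $p+q$ would give $t^\omega$ a period at most $p/2$. A shorter $k$-power has $q<p/2$ and length less than $3p/2$, so it occurs in the given factor of $LR$. Either case contradicts the definition of the level.

Let $i\in J(z)$. By \eqref{eq:stable}, we can read $tz$ starting with a cut at $i$. This path has a cut $p+i'$ with $0\le i'<\mu$, and then $i'\in J(z)$. Repeating the argument, we obtain an infinite path that reads $t^\omega$ from a cut at position $i$. By Lemma~\ref{shortest} it is $p$-synchronized, and by Lemma~\ref{paths} it has a cut at $i+p$.
\qed\end{proof}

Consider a stable configuration of level $p\ge P$. If it is open, assume that $L$ and $R$ become free after the removal of finitely many letters. Its \emph{pieces} are the copies of $u$ in $LR$ if it is closed, and the words $L$ and $R$ if it is open.

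Fix a $k$-power of period $p$ in one of the three words. Discard its letters in $\lambda$ or $\rho$, and extend the rest in $LR$ as far as possible with period $p$. This gives a finite factor $Z$ with $|Z|\ge kp-\mu$. We choose a piece whose intersection $Z_0$ with $Z$ has at least $3p/2$ letters. If the power meets $\lambda$ or $\rho$, we take the piece adjacent to that word. Otherwise $|Z|\ge3p$, and $Z$ meets at most two pieces or contains a whole piece. In each case the choice is possible, because $|u|>2p-\mu$ for a closed configuration. If $Z_0$ is neither a prefix nor a suffix of its piece, then $Z_0=Z$ and $Z_0$ contains the fixed power.

\begin{lem}[Reduction]\label{reduce}
In this situation there is a $(p-1)$-free configuration of the same kind whose label is obtained by shortening $Z_0$.

If the configuration is open and $Z_0=R[j,e)$, then the new one has the form $(\alpha,\beta')$ with $\beta'[j+\mu,\infty)=\beta[j+\mu+p,\infty)$. If moreover $j=0$, then its word $\lambda'R'$ is a suffix of $R$.
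\end{lem}

\begin{proof}
By symmetry, we may assume that the piece is $u$ or $R$. Let $Z_0$ occupy the interval $[j,e)$ of this piece.

Every track is $p$-synchronized on $[j,e)$. Indeed, if $j=0$, then the first cut $i$ of the track belongs to $J(R[0,\ell))$, and $i+p$ is a cut by Lemmas~\ref{prefix} and~\ref{paths}(i). The case of a suffix is symmetric. In the remaining case $Z_0$ contains a $k$-power of period $p$. On each track, the image of the cover of this power is a factor of one of the three words, so Lemma~\ref{shortest} applies.

We have $e-j\ge p+4\mu$. By Lemma~\ref{paths}(iii), the path in $G$ visits the same vertex at positions $i$ and $i+p$ whenever $j+\mu\le i\le e-p-\mu$. Delete the circuit between positions $j+\mu$ and $j+\mu+p$, and then make two adjustments.
\begin{itemize}
\item If $j=0$, replace the first $\mu$ edges of the first track by the edges that this track originally had on $[p,p+\mu)$.
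\item If the configuration is closed and $e=|u|$, replace the last $\mu$ edges of the last track by the edges that it originally had on $[e-p-\mu,e-p)$.
\end{itemize}
After the adjustments, the tracks are still paths with a common label, and the vertices $q_1,\dots,q_{k-1}$ are unchanged. If two consecutive tracks had a common cut, they would have one in $[\mu,2\mu)$ by Lemma~\ref{paths}(i). This is impossible, as no adjustment was made there. Thus we have a configuration; we denote its data with primes. After the first adjustment, $\lambda'$ is a suffix of $R[0,p)$. After the second one, $\rho'$ is a prefix of $u[e-p,e)$.

Suppose that the configuration is open. The word $L\rho$ is unchanged, and $LR'$ is $(p-1)$-free by Lemma~\ref{shorten}. If $j>0$, the same lemma applies to $\lambda R$. If $j=0$, then $\lambda'R'$ is a suffix of $R$.

Suppose that it is closed. By Lemma~\ref{level}, the translates of $Z$ by multiples of $|u|$ overlap in fewer than $p$ letters, so shortening one of them leaves the others intact. Each shortening replaces one copy of $u$ by $u'$. By Lemma~\ref{shorten}, every bi-infinite product of the words $u$ and $u'$ is therefore $(p-1)$-free. This covers $L'R'$. It also covers $\lambda'R'$ when $j=0$, because $\lambda'u'$ is then a suffix of $u$. When $j>0$, we have $\lambda'=\lambda$, and $\lambda R'$ is obtained from $\lambda R$ by shortening translates of $Z$ that lie entirely in $R$; so Lemma~\ref{shorten} applies again. The word $L'\rho'$ is treated symmetrically.
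\qed\end{proof}

\section{Existence of a certificate}

In this section we prove the converse of Lemma~\ref{certificate}.

\begin{thm}\label{exists}
If $f$ is non-erasing and $k$-power-free, then $(B_N)$ holds for some $N$.
\end{thm}

Assume to the contrary that for every $N$ there is an $N$-free closed configuration $\pi_N$. Its length exceeds $N$. Along a subsequence, the prefixes of $\pi_N$ converge to a right-infinite path $\beta^*$ and the suffixes converge to a left-infinite path $\alpha^*$. The pair $(\alpha^*,\beta^*)$ is a free open configuration.

Choose minimal subshifts $X$ and $X'$ of paths in $G$ whose finite factors occur infinitely often in $\beta^*$ and in $\alpha^*$, respectively. Their labels form minimal subshifts $Y$ and $Y'$, which consist of free words.

The argument has three steps. We first construct a free open configuration whose tails are in $X$ and $X'$. We then use the Reduction Lemma to exclude $X=X'$. Finally, for $X\ne X'$, we join the two tails at suitable places and contradict Lemma~\ref{level}. Stability will come from the next lemma.

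\begin{lem}\label{anchor}
There is an integer $K\ge\mu$ such that, whenever $xy$ is readable, $|y|=K$ and $yy'$ is in $Y$, the word $xyy'$ is readable. The mirror statement holds for $Y'$.
\end{lem}

\begin{proof}
By Lemma~\ref{code}, $f(A)$ is a prefix code. The finite readable words are thus the words that can be read from the initial state of a partial deterministic automaton, whose states are the proper prefixes of the words $f(a)$. Let $S$ be its set of states. Choose a finite word $v$ in $Y$ for which the set $S\cdot v$ is smallest, and choose $K$ so that $v$ occurs in every word of length $K$ in $Y$.

We may assume that $y'$ is finite. Write $y=y_1vy_2$. Since $vy_2y'$ is in $Y$, we have $|S\cdot vy_2y'|\ge|S\cdot v|$. By determinism, $y_2y'$ can be read from every state of $S\cdot v$, and in particular from the state reached by $xy_1v$. The mirror statement follows in the same way, after increasing $K$.
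\qed\end{proof}

\begin{lem}\label{tails}
There are a free open configuration $(\alpha,\beta)$ and an integer $C\ge1$ such that $\beta[C,\infty)$ is in $X$ and $\alpha(-\infty,-C)$ is in $X'$.
\end{lem}

\begin{proof}
Let $R^*$ be the label of $\beta^*$. Choose $\ell\ge K+\mu$ so large that $J(R^*[0,\ell))=J(R^*)$ and that the mirror condition holds for $\alpha^*$. Put $P_1=\max(P,2\ell)$.

Choose $n\ge kP_1$ such that $\beta^*[n-kP_1,n)$ is in $X$. Replace $\beta^*[n,\infty)$ by a continuation of this factor in $X$, and modify $\alpha^*$ symmetrically. The resulting open configuration $(\alpha,\beta)$ is $P_1$-free, since every new factor of length at most $kP_1$ of its three words is in $Y$ or in $Y'$. For a suitable constant $C$, it satisfies the following conditions and their mirror images.
\begin{enumerate}[(a)]
\item The path $\beta[C,\infty)$ is in $X$.
\item $J(R[0,\ell))=J(R)$.
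\item For some $n\in[\ell,C]$, the word $R[0,n)$ is free and $R[n-K,\infty)$ is in $Y$.
\end{enumerate}
Here (b) follows from Lemma~\ref{anchor}. Keeping $\ell$ and $C$ fixed, call a $P_1$-free open configuration \emph{tame} if it satisfies these six conditions. A tame configuration that is not free is stable by (b).

We claim that Lemma~\ref{reduce} preserves tameness. Let $p>P_1$ be the level and, by symmetry, let $Z_0=R[j,e)$. Then $\alpha$ is unchanged, and
$$R'[0,e-p)=R[0,e-p),\qquad R'[j,\infty)=R[j+p,\infty).$$
In particular, $R'[0,\ell)=R[0,\ell)$.

Suppose that $j=0$. Condition (a) is preserved because $C\ge\mu$. If $i\in J(R[0,\ell))$, then $R[i,\infty)$ is readable by (b), and $R[i,i+p)\in f(A^*)$ by Lemma~\ref{prefix}. Since $f(A)$ is a prefix code, $R[i+p,\infty)$ is readable. This proves (b) for $R'$. Condition (c) holds with $n'=\max(\ell,n-p)$.

Suppose that $j>0$. Then $Z_0$ contains a $k$-power, so (c) gives $j<n-K$ and $e>n$. Condition (a) is preserved because $j+\mu\le C$. Put $n'=\min(n,e-p)\ge\ell$. We have $R'[0,n')=R[0,n')$. Moreover, $n'-K\ge j$ and $n'+p\ge n$, so $R'[n'-K,\infty)$ is a suffix of $R[n-K,\infty)$. This proves (c). By Lemma~\ref{anchor}, $J(R')=J(R[0,n'))$, which proves (b) and the claim.

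Now take a tame configuration of level $p$. The word $LR$ has finitely many occurrences of $k$-powers of period $p$. By Lemma~\ref{shorten}, reducing one of them decreases their number. After finitely many reductions, $LR$ is $p$-free. If $\lambda R$ is not $p$-free, we reduce a $k$-power that meets $\lambda$. For this reduction $j=0$, so the new word $\lambda'R'$ is a suffix of the $p$-free word $R$. The word $LR'$ remains $p$-free and $L\rho$ is unchanged. We then treat $L\rho$ symmetrically.

It follows by induction that a tame $N$-free configuration exists for every $N$. Any limit point of these configurations is free and satisfies (a) and its mirror image.
\qed\end{proof}

We fix $(\alpha,\beta)$ and $C$ as in Lemma~\ref{tails}, and denote the three words of this configuration by $\lambda_0R_0$, $L_0R_0$ and $L_0\rho_0$.

\begin{lem}\label{different}
The subshifts $X$ and $X'$ are different.
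\end{lem}

\begin{proof}
Suppose that $X=X'$. Put $\ell=C+K+\mu$ and $P_2=\max(P,4\ell)$. By minimality, some finite path $\sigma$ in $X$ begins with $\beta[C,C+kP_2)$ and ends with $\alpha[-C-kP_2,-C)$. Then $\beta[0,C)\,\sigma\,\alpha[-C,0)$ is a $P_2$-free closed configuration whose label $u$ has the property that
\begin{equation}\label{eq:middle}
u[C,|u|-C)\text{ is in }Y.
\end{equation}
Take a shortest $P_2$-free closed configuration satisfying \eqref{eq:middle}, and let $p>P_2$ be its level. By Lemma~\ref{level}, $p+\ell\le|u|-C$. Hence the configuration is stable by \eqref{eq:middle} and Lemma~\ref{anchor}.

Lemma~\ref{reduce} gives a shorter $P_2$-free closed configuration, whose label $u'$ is obtained by shortening $Z_0=u[j,e)$. The word $Z_0$ is a prefix of $u$, is a suffix of $u$, or contains a $k$-power. Thus $j<C$ or $e>|u|-C$. In the first case $u'[C,|u'|-C)$ is a suffix of $u[C,|u|-C)$, and in the second case it is a prefix. So $u'$ satisfies \eqref{eq:middle}, a contradiction.
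\qed\end{proof}

The next lemma provides a passage from $X$ to $X'$ that stays free in every sufficiently matching context.

\begin{lem}\label{bridge}
There are a finite path $\gamma$ in $G$ with label $c$, where $|c|\ge P$, a finite path $\xi$ in $X$ and a finite path $\eta$ in $X'$ with the following properties.
\begin{enumerate}[(i)]
\item The paths $\xi$ and $\gamma$ have the same first vertex, and the paths $\eta$ and $\gamma$ have the same last vertex.
\item If $\sigma\xi$ is in $X$ and $\eta\sigma'$ is in $X'$, then the label of $\sigma\gamma\sigma'$ is free.
\item No path in $X$ with label $c$ starts at the first vertex of $\gamma$, and no path in $X'$ with label $c$ ends at its last vertex.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{different}, there is an integer $H$ such that no path of length $H$ is in both $X$ and $X'$. Put $P_3=\max(P,H+2\mu)$.

A \emph{bridge} is a bi-infinite path $\theta$ in $G$ with a $P_3$-free label, together with two positions $a,b$, subject to two requirements. On $(-\infty,a)$, the path $\theta$ has the same label as a path $\theta^-$ in $X$ which coincides with $\theta$ far to the left. On $[b,\infty)$, it has the same label as a path $\theta^+$ in $X'$ which coincides with $\theta$ far to the right. By Lemma~\ref{paths}(ii), $\theta$ coincides with $\theta^-$ before position $a-\mu$ and with $\theta^+$ after position $b+\mu$. Consequently,
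\begin{equation}\label{eq:width}
b-a>-H-2\mu\ge-P_3.
\end{equation}

Bridges exist. Indeed, for a suitable $N\ge P_3$, the path $\pi_N$ has a factor whose first $kP_3$ edges form a path in $X$ and whose last $kP_3$ edges form a path in $X'$. It suffices to extend these two paths outwards within $X$ and $X'$. By \eqref{eq:width}, some bridges minimize $b-a$; call them \emph{optimal}.

We claim that an optimal bridge has a free label. Otherwise, let $[j,j+kp)$ carry a $k$-power of least period $p>P_3$. As $Y$ and $Y'$ consist of free words, $j+kp>a$ and $j<b$. By Lemmas~\ref{shortest} and~\ref{paths}(iii), $\theta[j+\mu,j+\mu+p)$ is a circuit. Delete it. The new label is $P_3$-free by Lemma~\ref{shorten}. It agrees with the old label before position $j+(k-1)p$, and with the old label shifted by $p$ after position $j$. We thus obtain a bridge with
$$a'=\min(a,\,j+(k-1)p),\qquad b'=\max(b-p,\,j).$$
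The difference $b'-a'$ is one of the numbers
$$b-a-p,\qquad b-(j+kp),\qquad j-a,\qquad -(k-1)p.$$
All four are smaller than $b-a$, the last one by \eqref{eq:width}. This proves the claim.

Fix an optimal bridge and put
$$\gamma=\theta[a-kP_3,b+kP_3),\qquad \xi=\theta^-[a-kP_3,a),\qquad \eta=\theta^+[b,b+kP_3).$$
Then $|\gamma|\ge P$ and (i) holds. In (ii), we may extend $\sigma$ and $\sigma'$ to one-sided infinite paths. Every interval of length at most $kP_3$ lies in $(-\infty,a)$, in $[b,\infty)$ or in the interval occupied by $\gamma$. Hence $\sigma\gamma\sigma'$ is a bridge with the same positions $a,b$. It is optimal, so its label is free.

Finally, a path in $X$ as in (iii) would contain $\theta[b+\mu,b+kP_3-\mu)$ by Lemma~\ref{paths}(ii). This path is in $X'$ and has length at least $H$, which is impossible. The other half of (iii) is symmetric.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{exists}]
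Let $\gamma,c,\xi,\eta$ be as in Lemma~\ref{bridge}. By minimality, there is an integer $g$ that bounds the distances between consecutive occurrences of $\xi$ in $\beta[C,\infty)$, and of $\eta$ in $\alpha(-\infty,-C)$. Put $Q=300kg|c|$ and let $T$ be sufficiently large.

At least $T/g-1$ occurrences of $\xi$ in $\beta$ start in $[T,2T]$, and
$$\frac Tg-1>|c|\left(\frac{144kT}{Q}+6k\log_2(10T)\right).$$
By Lemma~\ref{breaks}, one of them starts at a position $n$ such that
\begin{equation}\label{eq:nobreak}
[n,n+|c|)\text{ contains no $p$-break of $L_0R_0$ with }Q\le p\le5T.
\end{equation}
Symmetrically, choose an occurrence of $\eta$ in $\alpha$ that ends at a position $-n'$, with $n'\in[T,2T]$, and satisfies the mirror image of \eqref{eq:nobreak}. Then
$$\pi=\beta[0,n)\;\gamma\;\alpha[-n',0)$$
is a closed configuration with label $u=R_0[0,n)\,c\,L_0[-n',0)$. Its three words consist of copies of $c$ separated by \emph{blocks}, each of which is one of
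$$\lambda_0\,R_0[0,n),\qquad L_0[-n',0)\,R_0[0,n),\qquad L_0[-n',0)\,\rho_0.$$
These are factors of the free words $\lambda_0R_0$, $L_0R_0$ and $L_0\rho_0$, respectively.

Let $p\le|u|\le5T$ be the level of $\pi$, and let $V$ be an occurrence of a $k$-power of period $p$ in one of its three words. Since the blocks are free, $V$ meets a copy of $c$. The label of $\beta[n-kQ,n)\,\gamma\,\alpha[-n',-n'+kQ)$ is free by Lemma~\ref{bridge}(ii). Therefore $p>Q$.

Some block shares with $V$ at least $4p/3$ letters outside $\lambda_0$ and $\rho_0$. Indeed, if $V$ meets only one copy of $c$, then one of the adjacent blocks contributes at least $(3p-|c|)/2-\mu$ such letters. If $V$ meets two copies, then it contains a whole block of length $|u|-|c|$, and this exceeds $2p-\mu-|c|$ by Lemma~\ref{level}.

Align $V$, along this block, with the corresponding free word $\lambda_0R_0$, $L_0R_0$ or $L_0\rho_0$. They must differ somewhere outside the block; by symmetry, assume that they differ to its right. Let $e$ be the position of the first such mismatch. By Lemma~\ref{bridge}(iii), $R_0[n,n+|c|)\ne c$, so $n\le e<n+|c|$. The words $V$ and $L_0R_0$ agree on at least $4p/3$ letters immediately before position $e$. At $e$, the word $V$ continues with period $p$ and $L_0R_0$ does not. Hence $e$ is a $p$-break of $L_0R_0$, contrary to \eqref{eq:nobreak}.
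\qed\end{proof}

\begin{proof}[of Theorems~\ref{th:main} and~\ref{th:main2}]
If all letters have empty images, then $f$ is $k$-power-free. If $f(a)$ is empty and $f(b)$ is not, then the free word $b^{k-1}ab$ shows that $f$ is not $k$-power-free.

For a non-erasing morphism, test $(A_N)$ and $(B_N)$ for $N=1,2,\dots$ Answer ``no'' as soon as $(A_N)$ fails, and ``yes'' as soon as both conditions hold. By Lemma~\ref{certificate}, the tests are effective and the answers are correct. If $f$ is not $k$-power-free, then $(A_N)$ eventually fails. If it is, then $(A_N)$ always holds and $(B_N)$ holds for some $N$ by Theorem~\ref{exists}. So the algorithm halts. When it answers ``yes'', the number $M=kN$ has the property required in Theorem~\ref{th:main2}.
\qed\end{proof}

\paragraph{\bf Note.}
For given $k$, $|A|$ and $\mu$ there are finitely many morphisms, up to renaming letters. Theorem~\ref{th:main} therefore yields a computable function $T(k,|A|,\mu)$ such that $f$ is $k$-power-free if and only if it maps the $k$-power-free words of length at most $T(k,|A|,\mu)$ to $k$-power-free words. Since Theorem~\ref{exists} is proved by compactness, we obtain no explicit estimate for this function or for the running time of the algorithm.

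\end{document}
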